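\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\adj}{adj}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\MM}{\mathbb M}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\HH}{\mathrm H}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
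\newtheorem{thm}[Theorem]{Theorem}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{ex}[Theorem]{Example}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{setup}[Theorem]{Setup}

\numberwithin{equation}{section}

\begin{document}

\title[Almost Gorenstein almost complete intersections]{The structure of almost Gorenstein almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the local rings that are both almost Gorenstein and almost complete intersections, in every dimension, codimension and characteristic.
If $S/I$ is such a ring, with $(S,\nn)$ regular and $I\subseteq\nn^2$, then $I$ is generated by the entries of a product $\by\XX$, where $\XX$ is an alternating matrix of odd size and the vector $\by$ is part of a regular system of parameters.
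Conversely, every ideal of this form and of the expected height defines an almost Gorenstein almost complete intersection.
This extends to local rings the structure theorem obtained for numerical semigroup rings by Eto, Matsuoka, Moscariello, Numata, Sammartano and Watanabe.

The theorem and its proof yield the following results.
\begin{enumerate}
\item Rigidity: an almost Gorenstein almost complete intersection has even codimension and Cohen--Macaulay type two.
\item Graded rings: a standard graded ring of this kind, of codimension $e-1\ge3$, is defined by forms of a single degree $q$, and has multiplicity $(q^e+1)/(q+1)$.
\item Toric ideals: we describe the affine semigroup rings of this kind in codimension at least three, and we parametrize the numerical semigroups by closed formulas.
\item Periodic complexes: over a regular local ring of positive dimension, a non-zero minimal $2$-periodic complex whose homology lies in one parity and is killed by $\nn$ has an entry of order one in its differential.
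\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Few classes of ideals in a regular local ring can be described by explicit equations.
The basic examples are the perfect ideals of codimension two, by the Hilbert--Burch theorem, and the Gorenstein ideals and perfect almost complete intersections of codimension three, by the work of Buchsbaum and Eisenbud \cite{BE}.
Here an \emph{almost complete intersection} is an ideal whose minimal number of generators exceeds its height by exactly one.
Much less is known about such ideals when the codimension is arbitrary.
A fundamental fact, due to Kunz \cite{Ku74}, is that they never define Gorenstein rings.

Kunz's theorem invites the question of how close to Gorenstein an almost complete intersection can be.
A Cohen--Macaulay local ring $R$ is \emph{almost Gorenstein} if it embeds in its canonical module $\omega_R$ with a cokernel that is zero or an Ulrich module; in dimension one, this says that the cokernel is killed by the maximal ideal.
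The notion originates with Barucci and Fr\"oberg \cite{BF}, and was developed by Goto, Matsuoka and Phuong \cite{GMP} in dimension one and by Goto, Takahashi and Taniguchi \cite{GTT} in general.

For numerical semigroup rings, the almost Gorenstein almost complete intersections were recently classified by Eto, Matsuoka, Moscariello, Numata, Sammartano and Watanabe \cite[Theorem 1]{EMMNSW}.
They prove that the type is two and the embedding dimension is odd, and they list the binomials defining the ring.
From this list they deduce that the equations are the entries of a vector of variables times an alternating matrix \cite[Corollary 5.8]{EMMNSW}.
Their arguments concern factorizations of integers, and depend on the ring being toric of dimension one.

We prove that neither of these two assumptions is needed.
The terminology in the following statement is recalled in Section~\ref{SectionBasic}.

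\begin{mainthm}\label{mainTh}
Let $(S,\nn)$ be a regular local ring, and let $I\subseteq\nn^2$ be an ideal of height $e-1$, minimally generated by $f_1,\ldots,f_e$.
Assume that $R=S/I$ is almost Gorenstein. Then
\begin{enumerate}
\item $R$ has Cohen--Macaulay type two;
\item $e=2e'+1$ is odd;
\item there exist a vector $\by=(y_1,\ldots,y_e)$, which is part of a regular system of parameters of $S$, and an $e\times e$ alternating matrix $\XX$ with entries in $\nn$, such that
\[
(f_1,\ldots,f_e)=\by\XX;
\]
if $e\ge5$, the class of $\by$ modulo $\nn^2$ is unique up to a scalar;
\item for a suitable choice of $\by$ in {\rm(3)}, there is an exact sequence
\[
0\to R\to\omega_R\to S/(\by)\to0 .
\]
\end{enumerate}
Conversely, let $e\ge3$ be odd, let $\by=(y_1,\ldots,y_e)$ be part of a regular system of parameters of $S$, and let $\XX$ be an $e\times e$ alternating matrix with entries in $\nn$.
If the ideal $I$ generated by the entries of $\by\XX$ has height at least $e-1$, then
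\begin{enumerate}
\item $S/I$ is Cohen--Macaulay of codimension $e-1$;
\item $I$ is an almost complete intersection;
\item $S/I$ is almost Gorenstein.
\end{enumerate}
\end{mainthm}

As an illustration, take $S=\Bbbk[[x_1,\ldots,x_5]]$, $\by=(x_1,\ldots,x_5)$ and
\[
\XX=\begin{pmatrix}
0&x_1&0&0&-x_5\\
-x_1&0&x_2&0&0\\
0&-x_2&0&x_3&0\\
0&0&-x_3&0&x_4\\
x_5&0&0&-x_4&0
\end{pmatrix}.
\]
The entries of $\by\XX$ are
\[
x_5^2-x_1x_2,\quad x_1^2-x_2x_3,\quad x_2^2-x_3x_4,\quad x_3^2-x_4x_5,\quad x_4^2-x_5x_1 .
\]
They define an almost Gorenstein ring of dimension one with $h$-vector $(1,4,5,1)$.
The same equations define an almost Gorenstein quotient of $\Z_p[[x_2,\ldots,x_5]]$ when $x_1$ is replaced by the prime $p$.

We turn to the consequences of Theorem~\ref{mainTh} and to its relation with earlier work.

Items (1) and (2) show that the rigidity found in \cite{EMMNSW} holds in the same generality as Kunz's theorem.
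The ring need not be reduced or graded, it need not contain a field, and its dimension is arbitrary.
The hypothesis leaves little room for relaxation: item (2) fails if the cokernel of $R\to\omega_R$ is allowed to be a cyclic module of length two, and it fails for nearly Gorenstein rings, see Example~\ref{ExLengthTwo}.

Ideals of the form in item (3) were introduced by Huneke and Ulrich \cite{HU}, and their minimal free resolutions were constructed by Kustin \cite{Kustin95}.
Thus, Kustin's complexes resolve all almost Gorenstein almost complete intersections.
Items (1) and (2) of the converse direction go back to these two papers; we include a short proof, since it comes together with that of item (3).
In codimension two, Theorem~\ref{mainTh} can be read off from the Hilbert--Burch theorem and the results of \cite{GTT} on resolutions of almost Gorenstein rings.
The substance of the theorem is the forward direction in higher codimension.

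In Section~\ref{SectionGraded} we show that, in codimension at least three, $\by$ and $\XX$ can be chosen compatibly with any positive grading of the ring.
This determines the Hilbert series (Proposition~\ref{PropGraded} and Corollary~\ref{CorStandard}), and gives the equations for affine semigroup rings of any dimension (Theorem~\ref{ThmToric}).
In Section~\ref{SectionNumerical} we specialize to numerical semigroups and recover the classification of \cite{EMMNSW}; we do not revisit the statements of that paper on row-factorization matrices and on uniqueness of the binomials.
The authors of \cite{EMMNSW} ask which tuples of integers give rise to a numerical semigroup under their construction.
Theorem~\ref{ThmNumerical} and Remark~\ref{RemCascade} reduce this to the coprimality of two explicit integers.

The proof of Theorem~\ref{mainTh} is homological.
The canonical module of $R$ is the first Koszul homology of $f_1,\ldots,f_e$, so a map $R\to\omega_R$ is given by a syzygy $\sum y_if_i=0$.
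A syzygy defines a $2$-periodic complex on the exterior algebra of $S^e$.
This is the spinor complex of an isotropic section, used in intersection theory by Polishchuk and Vaintrob \cite{PV}; see also \cite{KORT}.
We show in Section~\ref{SectionSyzygy} that its homology is the cokernel of $R\to\omega_R$.
Kunz's theorem then says that this homology is not zero.
To go one step further, we need to know what happens when the homology is a vector space over the residue field.
This is the subject of Theorem~\ref{ThmLinearEntry}, our main technical result, whose proof starts from the flag resolutions of Brown and Erman \cite{BrE}.

\section{Basic concepts}\label{SectionBasic}

This section collects our conventions and some standard facts.
Unless stated otherwise, $(S,\nn,\Bbbk)$ is a regular local ring, and all modules are finitely generated.
Elements of $\nn$ are part of a regular system of parameters if and only if they are linearly independent modulo $\nn^2$.
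A matrix is \emph{alternating} if it is skew-symmetric with zero diagonal.

\subsection{Almost Gorenstein rings}
We write $\mu(M)$ for the minimal number of generators of a module $M$ over a local ring, and $\mult(M)$ for its multiplicity with respect to the maximal ideal, computed in dimension $\dim M$.
The \emph{type} of a Cohen--Macaulay local ring $R$ with canonical module $\omega_R$ is $\mu(\omega_R)$.

\begin{defn}[\cite{GTT}]
A Cohen--Macaulay local ring $R$ with canonical module $\omega_R$ is \emph{almost Gorenstein} if there is an exact sequence
\begin{equation}\label{EqAG}
0\to R\to\omega_R\to C\to0\qquad\text{with}\quad\mu(C)=\mult(C).
\end{equation}
\end{defn}

If $C\ne0$, then $C$ is Cohen--Macaulay of dimension $\dim R-1$, by \cite[Lemma 3.1]{GTT}.
A non-zero Cohen--Macaulay module with $\mu(C)=\mult(C)$ is called an \emph{Ulrich module}.

\begin{lem}\label{LemUlrich}
Assume that $\Bbbk$ is infinite, and let $C$ be an Ulrich $S$-module of dimension $s$.
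There is a $C$-regular sequence $\bt=t_1,\ldots,t_s$ which is part of a regular system of parameters of $S$ and satisfies $\nn C=(\bt)C$.
\end{lem}

\begin{proof}
Choose $t_1,\ldots,t_s\in\nn$ whose classes in $\nn/\nn^2$ form a homogeneous system of parameters of $\gr_\nn(C)$.
These classes are linearly independent, and $\nn^{j+1}C=(\bt)\nn^jC$ for $j\gg0$.
Since $C$ is Cohen--Macaulay, $\bt$ is $C$-regular and $C/(\bt)C$ has length $\mult(C)$.
This is also the length of its quotient $C/\nn C$.
\end{proof}

\subsection{Koszul homology}
Let $\bff=(f_1,\ldots,f_e)\in S^e$, let $I=(\bff)$ and $R=S/I$.
Let $\Lambda=\bigoplus_i\Lambda^i$ be the exterior algebra of the free module with basis $\eps_1,\ldots,\eps_e$, and let $\partial$ be the Koszul differential, with $\partial\eps_i=f_i$.
Its homology modules are denoted by $\HH_i(\bff)$, and the component of $w\in\Lambda$ in $\Lambda^i$ by $w_i$.
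A \emph{syzygy} of $\bff$ is a vector $\ba\in S^e$ with $\sum a_if_i=0$, that is, such that $\sum a_i\eps_i$ is a cycle.

If $I$ is a proper ideal of height at least $e-1$, then by \cite[Theorem 1.6.16]{BH}
\begin{equation}\label{EqKoszul}
\HH_i(\bff)=0\ \text{ for } i\ge2,\qquad \HH_1(\bff)\cong\Ext_S^{e-1}(R,S).
\end{equation}
In particular, $\HH_1(\bff)\cong\omega_R$ when $R$ is Cohen--Macaulay of codimension $e-1$.
When $I\subseteq\nn^2$ and $\mu(I)=\height I+1$, we call both $I$ and $R$ an \emph{almost complete intersection}.

\subsection{Periodic complexes}
A \emph{periodic complex} is a module $P=P_\ev\oplus P_\od$ with an endomorphism $d$ that sends each summand into the other and satisfies $d^2=0$.
Its homology is $\HH(P)=\HH_\ev(P)\oplus\HH_\od(P)$.
Morphisms preserve parity and commute with the differentials, and a \emph{quasi-isomorphism} is a morphism that is bijective on homology.
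We say that $P$ is \emph{free} if the underlying module is free, and \emph{minimal} if moreover $d(P)\subseteq\nn P$.

\begin{lem}\label{LemSurjective}
Let $\varphi:F\to P$ be a quasi-isomorphism of free periodic complexes, with $P$ minimal.
Then $\varphi$ is surjective.
In particular, a minimal periodic complex with zero homology is zero.
\end{lem}

\begin{proof}
The mapping cone of $\varphi$ is an exact free periodic complex.
Its modules of cycles are syzygy modules of arbitrarily high order, hence free, because $S$ is regular.
Therefore the cone is split exact, and $\varphi\otimes\Bbbk$ is a quasi-isomorphism.
The differential of $P\otimes\Bbbk$ is zero, so $\varphi\otimes\Bbbk$ is surjective, and Nakayama's lemma applies.
For the last assertion, take $F=0$.
\end{proof}

\section{Periodic complexes with semisimple homology}\label{SectionPeriodic}

The aim of this section is to show that a minimal periodic complex has linear entries when its homology is a non-zero $\Bbbk$-vector space in one parity.
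A bounded minimal complex with a single homology module $\Bbbk^m$ is a sum of Koszul complexes, so the analogous statement is evident for it.
In the periodic setting the homology does not determine the complex, see \cite{BV}, and an argument is required.

The first lemma is the periodic version of a theorem of Brown and Erman \cite[Theorem 3.2]{BrE}.
We give a proof because the parity of the maps is essential for us.

\begin{lem}\label{LemFlag}
Let $P$ be a periodic complex with $\HH_\od(P)=0$, and let $(F_\bullet,\delta_1)$ be a finite free resolution of $\HH_\ev(P)$.
Set $F=\bigoplus_iF_i$, where $F_i$ has the parity of $i$.
There exist maps $\delta_3,\delta_5,\ldots$ with $\delta_j(F_i)\subseteq F_{i-j}$, such that $F$ is a periodic complex with differential $\delta=\delta_1+\delta_3+\delta_5+\cdots$, together with a quasi-isomorphism $\varphi:F\to P$.
\end{lem}

\begin{proof}
We define $\delta$ and $\varphi$ on $F_{\le i}=F_0\oplus\cdots\oplus F_i$ by induction on $i$, so that $\delta^2=0$ and $\varphi\delta=d\varphi$.
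On $F_0$ we set $\delta=0$, and we let $\varphi$ be a lifting of the augmentation $F_0\to\HH_\ev(P)$ to the even cycles of $P$.
Suppose that $\delta$ and $\varphi$ are defined on $F_{\le i}$.

\smallskip
\noindent\emph{Claim.}
Let $j<i$, and let $v\in F_{\le j}$ be an even or odd cycle such that $\varphi(v)$ is a boundary.
Then $v=\delta g$ for some $g\in F_{\le j+1}$ of the opposite parity.
\smallskip

This is trivial for $j<0$, and we use induction on $j$.
Let $v_j$ be the component of $v$ in $F_j$.
If $j\ge1$, then $\delta_1v_j$ is the component of $\delta v$ in $F_{j-1}$, so it vanishes.
If $j=0$, then $v_j=v$ is in the kernel of the augmentation.
In both cases $v_j=\delta_1g'$ with $g'\in F_{j+1}$, where we take $g'=0$ if $v_j=0$.
The induction hypothesis applies to $v-\delta g'\in F_{\le j-1}$, and the claim follows.

Now let $b$ be a basis element of $F_{i+1}$.
The cycle $v=\delta(\delta_1b)$ lies in $F_{\le i-3}$, and $\varphi(v)=d\varphi(\delta_1b)$.
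By the claim, $v=\delta g$ with $g\in F_{\le i-2}$, and $c=\delta_1b-g$ is a cycle with the parity of $i$.
We may assume that $\varphi(c)$ is a boundary.
Indeed, this holds for $i=0$ by the choice of $\varphi$ on $F_0$, and for odd $i$ because $\HH_\od(P)=0$.
For even $i\ge2$, we subtract from $c$ an element of $F_0$ mapping to the class of $\varphi(c)$.
Write $\varphi(c)=dp$, with $p$ of the parity of $i+1$, and set $\delta b=c$ and $\varphi(b)=p$.
This completes the construction.

The map $\varphi$ is surjective on homology by its definition on $F_0$, and it is injective on homology by the claim, applied with $i\gg0$.
\end{proof}

\begin{thm}\label{ThmLinearEntry}
Let $(S,\nn)$ be a regular local ring, and let $P\ne0$ be a free periodic complex with $d(P)\subseteq\nn^2P$.
Assume that one of $\HH_\ev(P)$, $\HH_\od(P)$ is zero and that the other is killed by $\nn$.
Then $\dim S=0$.
\end{thm}

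\begin{proof}
Let $n=\dim S$.
After exchanging parities if necessary, we have $\HH_\od(P)=0$ and $\HH_\ev(P)\cong\Bbbk^m$.
Let $(F_\bullet,\delta_1)$ be the direct sum of $m$ copies of the Koszul complex on a regular system of parameters, and let $(F,\delta)$ be given by Lemma~\ref{LemFlag}.

For a linear map $\psi$ with values in $P$, let $\ord(\psi)\in\N\cup\{\infty\}$ be the supremum of the integers $\ell$ such that $\psi$ has image in $\nn^\ell P$.
For a quasi-isomorphism $\varphi:F\to P$, let $\varphi_i$ be its restriction to $F_i$, and put
\[
W_i(\varphi)=3\ord(\varphi_i)+2i,\qquad W(\varphi)=\min_{0\le i\le n}W_i(\varphi).
\]
We are going to find a quasi-isomorphism with $W(\varphi)\ge2n$.

Start from any quasi-isomorphism $\varphi$, and suppose that $W=W(\varphi)<2n$.
Choose $i$ with $W_i(\varphi)=W$ and let $\ell=\ord(\varphi_i)$.
Then $W=3\ell+2i$, so $i<n$.
Restricting $\varphi\delta=d\varphi$ to $F_{i+1}$ gives
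\begin{equation}\label{EqChainMap}
\varphi_i\delta_1=d\varphi_{i+1}-\sum_{j\ge1}\varphi_{i-2j}\,\delta_{2j+1}.
\end{equation}
From $W_{i+1}(\varphi)\ge W$ we get $3\ord(\varphi_{i+1})\ge3\ell-2$, hence $\ord(\varphi_{i+1})\ge\ell$ and $\ord(d\varphi_{i+1})\ge\ell+2$.
From $W_{i-2j}(\varphi)\ge W$ we get $3\ord(\varphi_{i-2j})\ge3\ell+4j$, hence $\ord(\varphi_{i-2j})\ge\ell+2$ for $j\ge1$.
Thus \eqref{EqChainMap} yields
\begin{equation}\label{EqOrder}
\ord(\varphi_i\delta_1)\ge\ell+2 .
\end{equation}

Pass to the polynomial ring $\gr_\nn(S)$ in $n$ variables.
View $\varphi_i$ as a map to the summand of $P$ with the parity of $i$, and let $\varphi_i^*$ be its matrix modulo $\nn^{\ell+1}$, a non-zero matrix of forms of degree $\ell$.
Let $\delta_1^*$ be the linear part of $\delta_1$; it is the differential of $m$ copies of the Koszul complex on the variables.
By \eqref{EqOrder} we have $\varphi_i^*\delta_1^*=0$.
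The dual of the Koszul complex is exact in position $i<n$.
Therefore $i\ge1$, $\ell\ge1$, and $\varphi_i^*=h^*\delta_1^*$ for a matrix $h^*$ of forms of degree $\ell-1$.
Lifting $h^*$, we obtain a parity-reversing map $h:F_{i-1}\to P$ with
\[
\ord(h)\ge\ell-1,\qquad\ord(\varphi_i-h\delta_1)\ge\ell+1 .
\]

Extend $h$ by zero to $F$, and set $\varphi'=\varphi-dh-h\delta$.
This map is homotopic to $\varphi$, so it is a quasi-isomorphism.
It can differ from $\varphi$ only on the following summands.
\begin{enumerate}
\item On $F_i$ we have $\varphi'_i=\varphi_i-h\delta_1$, so $W_i(\varphi')>W$.
\item On $F_{i-1}$ the difference is $dh$, and
\[
3\ord(dh)+2(i-1)\ge3(\ell+1)+2(i-1)=W+1.
\]
\item On $F_{i+2j}$, for $j\ge1$, the difference is $h\delta_{2j+1}$, and
\[
3\ord(h\delta_{2j+1})+2(i+2j)\ge3(\ell-1)+2(i+2j)\ge W+1.
\]
\end{enumerate}
Hence $W(\varphi')\ge W$, and the value $W$ is attained at fewer indices for $\varphi'$ than for $\varphi$.
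After at most $n$ such steps the minimum increases.
After finitely many steps we reach a quasi-isomorphism $\varphi$ with $W(\varphi)\ge2n$.

For this $\varphi$ we have $\varphi(F_i)\subseteq\nn P$ for all $i<n$.
By Lemma~\ref{LemSurjective} and Nakayama's lemma, $P=\varphi(F_n)$.
Thus $P$ is concentrated in one parity, so $d=0$ and $P=\HH(P)$.
The non-zero free module $P$ is then killed by $\nn$, which means that $\nn=0$.
\end{proof}

The vanishing of one of the two homology modules is needed, see Example~\ref{ExBothParities}.

\section{The periodic complex of a syzygy}\label{SectionSyzygy}

Here we attach a periodic complex to a syzygy and compute its homology in two ways.
With the exception of Lemma~\ref{LemLinearPart}, the results of this section hold over any Noetherian ring $S$.

\begin{defn}
Let $\bff\in S^e$, let $\ba$ be a syzygy of $\bff$, and let $z=\sum a_i\eps_i$.
We denote by $P(\bff,\ba)$ the module $\Lambda$, split into its even and odd parts, with the differential
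\[
dw=\partial w+z\wedge w .
\]
\end{defn}

We have $d^2=0$, because $\partial^2=0$, $z\wedge z=0$ and $\partial(z\wedge w)+z\wedge\partial w=(\partial z)w=0$.
For $e=0$, the complex consists of $S$ in even parity.

\begin{prop}\label{PropHomology}
Assume that $\HH_i(\bff)=0$ for $i\ge2$.
Let $R=S/(\bff)$, let $P=P(\bff,\ba)$, and let $\theta:R\to\HH_1(\bff)$ send $1$ to $[z]$.
There are isomorphisms
\[
\HH_\ev(P)\cong\ker\theta,\quad[w]\mapsto[w_0],
\qquad\qquad
\HH_\od(P)\cong\coker\theta,\quad[w]\mapsto[w_1].
\]
\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{EqHigh}
\text{if } v\in\Lambda^{\ge2}\text{ and }dv=0,\text{ then }v=du\text{ for some }u\in\Lambda^{\ge3}.
\end{equation}
Indeed, the lowest non-zero component $v_j$ of $v$ satisfies $\partial v_j=0$.
As $j\ge2$, we have $v_j=\partial u_{j+1}$, and $v-du_{j+1}\in\Lambda^{>j}$; we conclude by descending induction on $j$.
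If $v$ is even or odd, we can take $u$ of the opposite parity.

An odd $d$-cycle $w$ satisfies $\partial w_1=0$, and for even $u$ we have $(du)_1=\partial u_2+u_0z$.
So the second map is well defined.
If $w_1\in\Lambda^1$ and $\partial w_1=0$, then $dw_1\in\Lambda^2$.
By \eqref{EqHigh}, there is an odd $u\in\Lambda^{\ge3}$ such that $w_1-u$ is a $d$-cycle; this proves surjectivity.
If $w$ is an odd $d$-cycle with $w_1=\partial u_2+u_0z$, then $w-d(u_0+u_2)\in\Lambda^{\ge3}$ is a boundary by \eqref{EqHigh}; this proves injectivity.

An even $d$-cycle $w$ satisfies $w_0z+\partial w_2=0$, and for odd $u$ we have $(du)_0=\partial u_1\in(\bff)$.
So the first map is well defined.
If $w_0\in S$ and $w_2\in\Lambda^2$ satisfy $w_0z+\partial w_2=0$, then $d(w_0+w_2)\in\Lambda^3$, and by \eqref{EqHigh} there is an even $u\in\Lambda^{\ge3}$ such that $w_0+w_2-u$ is a $d$-cycle.
If $w$ is an even $d$-cycle with $w_0=\partial u_1$, then $w-du_1\in\Lambda^{\ge2}$ is a boundary by \eqref{EqHigh}.
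Thus the first map is also bijective.
\end{proof}

The next lemma is a form of the exclusion of variables for Koszul matrix factorizations \cite{KR}; a similar reduction is used in \cite{PV}.

\begin{lem}\label{LemElimination}
Assume that $a_1,\ldots,a_p$ is a regular sequence.
Let $\overline P$ be the periodic complex over $\overline S=S/(a_1,\ldots,a_p)$ associated to the images of $(f_{p+1},\ldots,f_e)$ and $(a_{p+1},\ldots,a_e)$.
Then $\HH(P(\bff,\ba))\cong\HH(\overline P)$, by an isomorphism that shifts the parity by $p$.

In particular, if $\ba$ is a regular sequence, then $\HH(P(\bff,\ba))\cong S/(\ba)$ is concentrated in the parity of $e$, and the isomorphism sends a cycle to its coefficient of $\eps_1\wedge\cdots\wedge\eps_e$.
\end{lem}

\begin{proof}
By induction it suffices to treat the case $p=1$.
Let $\Lambda'$ be the exterior algebra on $\eps_2,\ldots,\eps_e$, and put $d'u=\partial u+\sum_{i\ge2}a_i\eps_i\wedge u$ for $u\in\Lambda'$.
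For $u,v\in\Lambda'$ we have
\[
d(u+\eps_1\wedge v)=(d'u+f_1v)+\eps_1\wedge(a_1u-d'v).
\]
Thus the surjection $\Lambda\to\Lambda'/a_1\Lambda'=\overline P$ sending $u+\eps_1\wedge v$ to the class of $v$ reverses parity and anticommutes with the differentials.
It remains to see that its kernel $K=\Lambda'\oplus a_1\eps_1\wedge\Lambda'$ is exact.
Let $w=u+a_1\eps_1\wedge v$ be a cycle in $K$.
Then $u'=w-dv$ is a cycle lying in $\Lambda'$.
The displayed formula gives $a_1u'=0$, so $u'=0$ and $w=dv$ with $v\in K$.
\end{proof}

Comparing the two computations, we obtain the following.

\begin{cor}\label{CorSequence}
Assume that $e$ is odd, that $\HH_i(\bff)=0$ for $i\ge2$, and that the syzygy $\ba$ is a regular sequence.
Then there is an exact sequence
\[
0\to S/(\bff)\xrightarrow{\ \theta\ }\HH_1(\bff)\to S/(\ba)\to0 .
\]
For every odd $d$-cycle $w$, the last map sends $[w_1]$ to the class of the coefficient of $w_e$.
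\end{cor}

We close the section with a uniqueness property for the linear part of a syzygy.

\begin{lem}\label{LemLinearPart}
Let $(S,\nn)$ be a regular local ring, and let $f_1,\ldots,f_e\in\nn^2$ minimally generate an ideal of height $e-1$, with $e\ge5$.
Assume that $\bff$ has a syzygy $\by$ which is part of a regular system of parameters.
Then every syzygy $\bb$ of $\bff$ satisfies $\bb\equiv\lambda\by\pmod{\nn^2}$ for some $\lambda\in S$.
\end{lem}

\begin{proof}
Let $z=\sum y_i\eps_i$.
By \eqref{EqKoszul} and the proof of Proposition~\ref{PropHomology}, there is an odd cycle $w$ of $P(\bff,\by)$ with $w_1=\sum b_i\eps_i$.
It satisfies
\[
z\wedge w_1=-\partial w_3,\qquad z\wedge w_3=-\partial w_5 .
\]
The second equation gives $\sum y_i\,\eps_i\wedge w_3\in\nn^2\Lambda$, so $\eps_i\wedge w_3\in\nn\Lambda$ for every $i$.
Since $e>3$, this forces $w_3\in\nn\Lambda$.
The first equation now gives $y_ib_j-y_jb_i\in\nn^3$ for all $i,j$.
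The $b_i$ lie in $\nn$, by minimality of $\bff$.
Hence the classes $y_i^*,b_i^*\in\nn/\nn^2$ satisfy $y_i^*b_j^*=y_j^*b_i^*$ in the polynomial ring $\gr_\nn(S)$.
The linear forms $y_i^*$ are independent, so each $b_i^*$ is a scalar multiple of $y_i^*$, and the scalar does not depend on $i$.
\end{proof}

\section{Proof of the forward direction of the main theorem}

We prove a slightly more precise statement, which identifies the vector $\by$.

\begin{thm}\label{ThmForward}
Let $I\subseteq\nn^2$ be an ideal of height $e-1$, minimally generated by $\bff=(f_1,\ldots,f_e)$.
Assume that $R=S/I$ is almost Gorenstein, and fix a sequence \eqref{EqAG}.
Identify $\omega_R$ with $\HH_1(\bff)$, and let $\sum y_i\eps_i$ be any cycle representing the image of $1\in R$.
Then:
\begin{enumerate}
\item $e\ge3$ is odd, and $\by=(y_1,\ldots,y_e)$ is part of a regular system of parameters;
\item $\bff=\by\XX$ for an alternating matrix $\XX$ with entries in $\nn$;
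\item $C\cong S/(\by)$;
\item $R$ has type two.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\bff$ generates $I$ minimally, the $y_i$ lie in $\nn$, and $P=P(\bff,\by)$ is a non-zero minimal periodic complex.
By \eqref{EqKoszul} and Proposition~\ref{PropHomology},
\[
\HH_\ev(P)=0,\qquad\HH_\od(P)\cong C .
\]
Lemma~\ref{LemSurjective} shows that $C\ne0$; this is Kunz's theorem.
Hence $C$ is an Ulrich module of dimension $s=\dim R-1=\dim S-e$.

(1) The extension $S\to S[T]_{\nn S[T]}$ preserves the hypotheses and does not affect assertion (1).
To prove it, we may therefore assume that $\Bbbk$ is infinite.
Choose $\bt=t_1,\ldots,t_s$ as in Lemma~\ref{LemUlrich}.
Then $S'=S/(\bt)$ is a regular local ring of dimension $e$; let $\nn'$ be its maximal ideal.
The complex $P'=P\otimes_SS'$ is the one associated to the images of $\bff$ and $\by$ in $S'$.
As $\bt$ is regular on both $P$ and $\HH(P)$, the exact homology sequences for multiplication by $t_1,\ldots,t_s$ give
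\begin{equation}\label{EqReduced}
\HH_\ev(P')=0,\qquad\HH_\od(P')\cong C/(\bt)C=C/\nn C .
\end{equation}

Let $p$ be the dimension of the span of $y_1,\ldots,y_e$ in $\nn'/\nn'^2$.
Renumber the pairs $(f_i,y_i)$ so that $y_1,\ldots,y_p$ is a basis of this span.
Then $y_1,\ldots,y_p$ is a regular sequence in $S'$, and $\overline S=S'/(y_1,\ldots,y_p)$ is a regular local ring of dimension $e-p$.
The images in $\overline S$ of all the $f_i$ and of all the $y_i$ lie in the square of the maximal ideal $\overline\nn$.

Let $\overline P$ be the complex obtained from $P'$ by Lemma~\ref{LemElimination}.
It is free of rank $2^{e-p}$ over $\overline S$, and its differential has entries in $\overline\nn^2$.
By \eqref{EqReduced}, its homology lies in one parity and is killed by $\overline\nn$.
Theorem~\ref{ThmLinearEntry} gives $\dim\overline S=0$, that is, $p=e$.

Thus $y_1,\ldots,y_e$ are linearly independent in $\nn'/\nn'^2$, and hence in $\nn/\nn^2$.
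Moreover, by Lemma~\ref{LemElimination}, the module $\HH(P')\cong\Bbbk$ lies in the parity of $e$.
By \eqref{EqReduced}, $e$ is odd.
Finally, $e\ne1$, because the non-zero ideal $I$ has positive height.

(2) The relation $\sum f_iy_i=0$ on the regular sequence $\by$ is a combination of Koszul relations.
In other words, $\bff=\by\XX$ for an alternating matrix $\XX=(X_{ij})$.
Since $f_j=\sum_iy_iX_{ij}$ lies in $\nn^2$ and the $y_i$ are independent modulo $\nn^2$, every $X_{ij}$ lies in $\nn$.

(3) This follows from (1) and Corollary~\ref{CorSequence}.

(4) By (3) we have $\mu(\omega_R)\le2$.
If $\omega_R\cong R$, then $S/(\by)\cong R/gR$ for some $g\in S$, so $(\by)=I+(g)\subseteq\nn^2+(g)$.
This is impossible, since $(\by)$ spans a subspace of dimension $e\ge3$ in $\nn/\nn^2$.
\end{proof}

If $\bff=\by'\XX'$ with $\XX'$ alternating, then $\by'$ is a syzygy of $\bff$.
So the uniqueness assertion in Theorem~\ref{mainTh}(3) follows from Lemma~\ref{LemLinearPart}, and the forward direction is proved.

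\begin{rem}
A sequence \eqref{EqAG} remains of the same kind after completion.
Hence items (1) and (2) of Theorem~\ref{mainTh} hold for every almost Gorenstein local ring whose completion is an almost complete intersection, even if the ring itself is not a quotient of a regular ring.
\end{rem}

\section{Proof of the converse direction of the main theorem}

The converse is a second application of Corollary~\ref{CorSequence}.

\begin{thm}\label{ThmConverse}
Let $e\ge3$ be odd, let $\by=(y_1,\ldots,y_e)$ be part of a regular system of parameters of $S$, and let $\XX$ be an $e\times e$ alternating matrix with entries in $\nn$.
Set $\bff=\by\XX$, $I=(\bff)$ and $R=S/I$, and assume that $\height I\ge e-1$.
Then $R$ is a Cohen--Macaulay almost complete intersection of codimension $e-1$.
It is almost Gorenstein, and the cycle $\sum y_i\eps_i$ defines a sequence \eqref{EqAG}.
\end{thm}

\begin{proof}
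As $\XX$ is alternating, $\by$ is a syzygy of $\bff$.
By \eqref{EqKoszul} and Corollary~\ref{CorSequence}, there is an exact sequence
\begin{equation}\label{EqConverse}
0\to R\to\HH_1(\bff)\to S/(\by)\to0 .
\end{equation}
In particular $\HH_1(\bff)\ne0$, so $\height I=e-1$.

Let $p=\pd_SR\ge e-1$, and let $B_1\subseteq Z_1\subseteq\Lambda^1$ be the Koszul boundaries and cycles.
The module $Z_1$ is a second syzygy of $R$, so $\pd Z_1\le p-2$.
The module $B_1$ is resolved by $\Lambda^{\ge2}$, so $\pd B_1\le e-2$.
Hence $\pd\HH_1(\bff)\le\max\{p-2,e-1\}$.
Since $\pd S/(\by)=e$, the sequence \eqref{EqConverse} gives
\[
p\le\max\{\pd\HH_1(\bff),\,e-1\}\le\max\{p-2,\,e-1\}.
\]
Therefore $p=e-1$, the ring $R$ is Cohen--Macaulay, and $\HH_1(\bff)\cong\omega_R$.

The regular local ring $S/(\by)$ has one generator and multiplicity one.
So \eqref{EqConverse} is a sequence of the form \eqref{EqAG}, and $R$ is almost Gorenstein.
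Finally, $I\subseteq\nn^2$, and the argument for Theorem~\ref{ThmForward}(4) shows that $\omega_R\not\cong R$.
Thus $I$ is not a complete intersection, and $\mu(I)=e$.
\end{proof}

\section{Graded rings and toric ideals}\label{SectionGraded}

From now on $S=\Bbbk[x_1,\ldots,x_N]$ is a polynomial ring and $\nn=(x_1,\ldots,x_N)$.
We fix a positive $\Z^r$-grading, that is, one for which the degrees of the variables lie in an open half-space.
We will show that the structure of Theorem~\ref{mainTh} respects the grading, under the following assumptions.

\begin{setup}\label{SetupGraded}
The ideal $I\subseteq\nn^2$ has height $e-1$ and is minimally generated by homogeneous elements $f_1,\ldots,f_e$.
The localization at $\nn$ of $R=S/I$ is almost Gorenstein.
If $e=3$, we also require that, in some sequence \eqref{EqAG} for $R_\nn$, the image of $1$ be a homogeneous element of $\omega_R$.
\end{setup}

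The last requirement holds by definition for the almost Gorenstein graded rings of \cite{GTT}.
By Theorem~\ref{mainTh}, $e=2e'+1$ is odd.

\begin{prop}\label{PropGraded}
In Setup~\ref{SetupGraded}, there is a syzygy $\by$ of $\bff$ whose entries are homogeneous and linearly independent modulo $\nn^2$, and such that $D=\deg y_i+\deg f_i$ does not depend on $i$.
For any such $\by$, we have $\bff=\by\XX$ for an alternating matrix $\XX$ with homogeneous entries, and there is a graded exact sequence
\begin{equation}\label{EqGradedSequence}
0\to R(-D)\to\HH_1(\bff)\to\big(S/(\by)\big)(-\gamma)\to0,
\qquad\gamma=(e'+1)D-\sum_{i=1}^e\deg y_i .
\end{equation}
Moreover, the Hilbert series of $R$ is
\begin{equation}\label{EqHilbert}
\Hilb_R(t)=\frac{\prod_{i=1}^e(1-t^{\deg f_i})+t^\gamma\prod_{i=1}^e(1-t^{\deg y_i})}{(1-t^D)\prod_{j=1}^N(1-t^{\deg x_j})}.
\end{equation}
\end{prop}

\begin{proof}
Grade $\Lambda$ by $\deg\eps_i=\deg f_i$.
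The isomorphism $\HH_1(\bff)\cong\omega_R$ is homogeneous up to a shift.
So, if $e=3$, we may apply Theorem~\ref{ThmForward} to a homogeneous cycle.
If $e\ge5$, let $\by'$ be a syzygy over $S_\nn$ given by Theorem~\ref{ThmForward}.
The module of $1$-cycles is generated by homogeneous elements, so some homogeneous cycle $\sum y_i\eps_i$ is non-zero modulo $\nn^2$.
By Lemma~\ref{LemLinearPart}, $\by$ is a non-zero scalar multiple of $\by'$ modulo $\nn^2$.
This proves the first assertion.

The sequence $\by$ is regular in $S$, and $\HH_i(\bff)=0$ for $i\ge2$, because these statements about graded modules hold after localizing at $\nn$.
Thus $\bff=\by\XX$ with $\XX$ alternating, and we may replace $X_{ij}$ by its component of degree $D-\deg y_i-\deg y_j$.

Corollary~\ref{CorSequence} gives \eqref{EqGradedSequence}, apart from the value of $\gamma$.
Let $w$ be an odd cycle of $P(\bff,\by)$ such that $w_1$ is homogeneous of degree $g$.
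The map $\partial$ has degree $0$ and multiplication by $\sum y_i\eps_i$ has degree $D$.
Hence, replacing each $w_{2j+1}$ by its component of degree $g+jD$, we obtain another cycle with the same $w_1$.
The coefficient of $w_e$ then has degree $g+e'D-\sum\deg f_i=g-\gamma$, as required.

Finally, the Koszul complex gives $\Hilb_R-\Hilb_{\HH_1(\bff)}=\Hilb_S\cdot\prod_i(1-t^{\deg f_i})$.
Combining this with \eqref{EqGradedSequence}, we obtain \eqref{EqHilbert}.
\end{proof}

\begin{cor}\label{CorStandard}
In Setup~\ref{SetupGraded}, assume that $S$ is standard graded.
Then $f_1,\ldots,f_e$ all have the same degree $q$, the $h$-polynomial of $R$ is
\[
\frac{(1+t+\cdots+t^{q-1})^e+t^{\,q+e'(q-1)}}{1+t+\cdots+t^q},
\]
and the multiplicity of $R$ is $(q^e+1)/(q+1)$.
\end{cor}

\begin{proof}
The $y_i$ are linear forms, so $\deg f_i=D-1$ for every $i$.
Substitute $D=q+1$ in \eqref{EqHilbert}, and use $\dim R=N-e+1$.
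\end{proof}

Next, let $H\subseteq\Z^r$ be a positive affine semigroup, minimally generated by $n_1,\ldots,n_N$.
Grade $S$ by $\deg x_j=n_j$, and let $I_H\subseteq\nn^2$ be the toric ideal, so that $S/I_H=\Bbbk[H]$.
In what follows, the indices $i-1$, $i+1$, etc.\ are read modulo $e$, with representatives in $\{1,\ldots,e\}$.

\begin{thm}\label{ThmToric}
Assume that $I_H$ has height $e-1\ge2$.
Then $I_H$ is as in Setup~\ref{SetupGraded} if and only if $e$ is odd and, after renumbering the variables, $I_H$ is generated by the binomials
\begin{equation}\label{EqToric}
u_{i-1}x_{i-1}-u_ix_{i+1},\qquad i=1,\ldots,e,
\end{equation}
for some monomials $u_1,\ldots,u_e\ne1$ of $S$.
In particular, in codimension at least three, these are exactly the toric ideals for which $\Bbbk[H]_\nn$ is an almost Gorenstein almost complete intersection.
\end{thm}

\begin{proof}
The binomials \eqref{EqToric} are the entries of $(x_1,\ldots,x_e)\XX$, where $X_{i,i+1}=-X_{i+1,i}=u_i$ and the other entries of $\XX$ are zero.
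If they lie in $I_H$, then the monomials $u_ix_ix_{i+1}$ all have the same degree, so the cycle $\sum x_i\eps_i$ is homogeneous.
Thus the condition is sufficient, by Theorem~\ref{ThmConverse}.

For necessity, choose minimal generators $f_i$ that are differences of two monomials, and take $\by$ as in Proposition~\ref{PropGraded}.
Each $y_i$ is homogeneous and has a variable in its support, and $x_j$ is the only monomial of degree $n_j$.
So, after renumbering, $y_i=c_ix_i$ with $0\ne c_i\in\Bbbk$.

Consider the multigraph whose vertices are the monomials of degree $D$, and whose $i$-th edge joins the two terms of $x_if_i$, for $i=1,\ldots,e$.
The signed incidence vectors of the edges of a forest are linearly independent, whereas $\sum c_ix_if_i=0$.
Hence the graph contains a circuit, with set of edges $L\ne\emptyset$.
The circuit gives a syzygy $\bb$ of $\bff$ with $b_i=\pm x_i$ for $i\in L$ and $b_i=0$ otherwise.

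We claim that $L=\{1,\ldots,e\}$.
For $e\ge5$, this follows from Lemma~\ref{LemLinearPart}.
For $e=3$, the only other possibility is $L=\{i,j\}$.
Then $x_if_i=\pm x_jf_j$, so $f_i/x_j$ belongs to the prime ideal $I_H$, against the minimality of $f_i$.

Number the edges consecutively along the circuit, so that $x_if_i=\pm(M_{i-1}-M_i)$ for monomials $M_1,\ldots,M_e$.
Each $M_i$ is a term of both $x_if_i$ and $x_{i+1}f_{i+1}$, so $M_i=u_ix_ix_{i+1}$ for a monomial $u_i$.
Dividing by $x_i$, we find that $f_i$ is the binomial \eqref{EqToric} up to sign, and $u_i\ne1$ since $I_H\subseteq\nn^2$.
\end{proof}

\section{Numerical semigroups}\label{SectionNumerical}

We now derive the classification of \cite{EMMNSW} from Theorem~\ref{ThmToric}, with the generators and the Frobenius number in closed form.

Let $H\subseteq\N$ be a numerical semigroup.
Its set $\PF(H)$ of \emph{pseudo-Frobenius numbers} consists of the integers $p\notin H$ with $p+h\in H$ for all $0\ne h\in H$, and the largest of them is the Frobenius number $\Fr(H)$.
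The graded canonical module of $R=\Bbbk[H]$ is the submodule of $\Bbbk[t,t^{-1}]$ minimally generated by the $t^{-p}$ with $p\in\PF(H)$, see \cite{GW}.
The semigroup is \emph{almost symmetric} if $\Fr(H)-p\in\PF(H)$ for every $p\in\PF(H)\setminus\{\Fr(H)\}$.
In this case $\nn$ kills $\omega_R/Rt^{-\Fr(H)}$.
So, if $H$ is almost symmetric and $I_H$ is an almost complete intersection, then $I_H$ is as in Setup~\ref{SetupGraded}.

Given an odd integer $e=2e'+1\ge3$ and integers $\al_1,\ldots,\al_e\ge2$, define
\[
D=\al_1\al_2\cdots\al_e+1,\qquad
\nu_i=\sum_{j=0}^{e-1}(-1)^j\al_{i-1}\al_{i-2}\cdots\al_{i-j},
\]
where the term with $j=0$ is $1$.
Pairing the terms with $j=2\ell-1$ and $j=2\ell$ shows that $\nu_i>0$, and a telescoping sum gives
\begin{equation}\label{EqLoop}
\al_i\nu_i+\nu_{i+1}=D\qquad\text{for }i=1,\ldots,e.
\end{equation}
The coefficient matrix $A$ of the system \eqref{EqLoop} has determinant $D$.
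These formulas are familiar as the weights of the polynomial $\sum x_i^{\al_i}x_{i+1}$, see for instance Koll\'ar \cite{Kollar}.

\begin{thm}\label{ThmNumerical}
The almost symmetric almost complete intersection numerical semigroups are exactly the semigroups $H=\langle\nu_1,\ldots,\nu_e\rangle$, where $e\ge3$ is odd and $\al_1,\ldots,\al_e\ge2$ satisfy $\gcd(\nu_1,D)=1$.
For such a semigroup, the toric ideal is
\[
J=\big(x_{i-1}^{\al_{i-1}}-x_i^{\al_i-1}x_{i+1}\ :\ i=1,\ldots,e\big),
\]
and $\PF(H)=\{p,2p\}$ with $p=e'D-(\nu_1+\cdots+\nu_e)$.
\end{thm}

\begin{proof}
Fix any $\al_1,\ldots,\al_e\ge2$, let $S=\Bbbk[x_1,\ldots,x_e]$ with $\deg x_i=\nu_i$, and let $f_i$ be the $i$-th generator of $J$.
By \eqref{EqLoop}, $f_i$ is homogeneous of degree $D-\nu_i=\al_{i-1}\nu_{i-1}$.
Since $f_i\equiv x_{i-1}^{\al_{i-1}}$ modulo $x_i$, the ideal $J+(x_1)$ is $\nn$-primary, so $\height J\ge e-1$.
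The $f_i$ have the form \eqref{EqToric} with $u_i=x_i^{\al_i-1}$.
By Theorem~\ref{ThmConverse}, the ring $R=S/J$ is Cohen--Macaulay of dimension one, and $J$ is as in Setup~\ref{SetupGraded}.
Formula \eqref{EqHilbert}, with $y_i=x_i$, gives
\[
\lim_{t\to1}\,(1-t)\Hilb_R(t)=\frac{\al_1\cdots\al_e+1}{D}=1 .
\]

Let $g=\gcd(\nu_1,\ldots,\nu_e)$; by \eqref{EqLoop}, $g=\gcd(\nu_1,D)$.
The ring $R$ maps onto $\Bbbk[t^{\nu_1},\ldots,t^{\nu_e}]$, for which the corresponding limit is $1/g$.
Every non-zero ideal of $R$ has dimension one as a module.
Therefore this surjection is an isomorphism if and only if $g=1$.

Suppose that $g=1$, and let $H=\langle\nu_1,\ldots,\nu_e\rangle$.
The $\nu_i$ are minimal generators because $J\subseteq\nn^2$, and $I_H=J$ is an almost complete intersection.
Put $\nu=\nu_1+\cdots+\nu_e$.
The graded form of \eqref{EqKoszul} reads
\[
\HH_1(\bff)\cong\Ext_S^{e-1}(R,S)(\nu-eD)\cong\omega_R(2\nu-eD).
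\]
Since $R$ has type two, \eqref{EqGradedSequence} shows that the minimal generators of $\HH_1(\bff)$ have degrees $D$ and $(e'+1)D-\nu$.
Subtracting these from $eD-2\nu$, we get $\PF(H)=\{2p,p\}$ with $p=e'D-\nu$.
In particular, $H$ is almost symmetric.

Conversely, let $H$ be an almost symmetric almost complete intersection, minimally generated by $n_1,\ldots,n_e$.
Then $e\ge3$ is odd, and $I_H$ is generated by binomials \eqref{EqToric}, whose terms are the monomials $u_ix_i$ and $u_ix_{i+1}$.
Since $x_i^{n_j}-x_j^{n_i}\in I_H$, a pure power of each variable occurs among these terms.
For a given $i$, at most one of $u_ix_i$, $u_ix_{i+1}$ is a pure power, as $u_i\ne1$.
Hence each $u_i$ is a power of $x_i$ or of $x_{i+1}$, and different $u_i$ are powers of different variables.
If $u_i$ is a power of $x_i$, it follows that $u_{i-1}$ is a power of $x_{i-1}$, and so on around the circle.
After reversing the cyclic order if necessary, we thus have $u_i=x_i^{\al_i-1}$ with $\al_i\ge2$ for all $i$, that is, $I_H=J$.
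Then $\al_in_i+n_{i+1}$ does not depend on $i$, so $(n_1,\ldots,n_e)$ is proportional to $(\nu_1,\ldots,\nu_e)$, because $\det A\ne0$.
Consequently $J$ is the kernel of the map $x_i\mapsto t^{\nu_i}$.
We conclude that $g=1$ and $n_i=\nu_i$ for all $i$.
\end{proof}

\begin{rem}\label{RemCascade}
In \cite[Theorem 1]{EMMNSW}, the generators are the entries of the positive vector $\adj(\MM)\mathbf 1$, where $\MM$ is the cascade matrix of a tuple $(a_1,\ldots,a_e)\ne(1,1,1)$ and $\mathbf 1=(1,\ldots,1)^\intercal$.
Our $i$-th variable has index $\sigma(i)=1+(i-1)(e'+1)$ there, and $\al_i=a_{\sigma(i)}+1$.
Under this relabeling, the differences of cyclically consecutive rows of $\MM$, like those of $A$, are the exponent vectors of the generators of $J$, up to sign and order.
These $e$ differences add up to zero.
By Cramer's rule, both $\adj(\MM)\mathbf 1$ and $\adj(A)\mathbf 1=(\nu_1,\ldots,\nu_e)^\intercal$ equal, up to a global sign, the vector of signed maximal minors of any $e-1$ of them.
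So the two positive vectors coincide.

It follows that the tuple gives a numerical semigroup if and only if $\nu_1$ is coprime to $D=\prod_i(a_i+1)+1$.
Since $0<\nu_1<D$, this holds for every ordering of the tuple when $D$ is prime.
For the two orderings $(5,3,3,2,2)$ and $(2,2,3,3,5)$ of \cite[Example A.1]{EMMNSW}, we have $D=865=5\cdot173$, and $\nu_1$ is $105$ and $237$, respectively.
\end{rem}

\appendix

\section{Examples}

The examples below show that all the cases allowed by Theorem~\ref{mainTh} occur, and that several of our hypotheses cannot be dropped.

\begin{ex}\label{ExExistence}
Let $e\ge3$ be odd, and let $x_1,\ldots,x_e$ be part of a regular system of parameters in any regular local ring $S$.
For all $\al_1,\ldots,\al_e\ge2$, the ideal $J$ defined by the formula in Theorem~\ref{ThmNumerical} has height at least $e-1$, since the radical of $J+(x_1)$ is $(x_1,\ldots,x_e)$.
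By Theorem~\ref{ThmConverse}, $S/J$ is an almost Gorenstein almost complete intersection, whether or not $\gcd(\nu_1,D)=1$.
So every positive even codimension and every positive dimension occur.
Taking $\al_i=q$ for all $i$ realizes every degree $q\ge2$ in Corollary~\ref{CorStandard}.
\end{ex}

\begin{ex}\label{ExLengthTwo}
Let $S=\Bbbk[[x_1,\ldots,x_4]]$, and let $R=S/(\bff)$ with
\[
\bff=(x_2x_4-x_3^2,\ \ x_2x_3-x_1x_4,\ \ x_1x_3-x_2^2,\ \ x_4^2).
\]
This is a hypersurface section of the cone $R_0=S/(f_1,f_2,f_3)$ over the twisted cubic.
It is Cohen--Macaulay of dimension one and type two, so it is an almost complete intersection with $e=4$.
Apply Lemma~\ref{LemElimination} with $p=3$ and Proposition~\ref{PropHomology} to the syzygy $(x_1,x_2,x_3,0)$.
They give an exact sequence
\[
0\to R\to\omega_R\to\Bbbk[[x_4]]/(x_4^2)\to0,
\]
whose cokernel has length two.
Moreover, $\omega_{R_0}$ is isomorphic to both $(x_1,x_2)R_0$ and $(x_3,x_4)R_0$.
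Reducing modulo $x_4^2$, we see that the trace of $\omega_R$ contains the maximal ideal, that is, $R$ is nearly Gorenstein in the sense of \cite{HHS}.
Thus neither of these two properties forces $e$ to be odd.
\end{ex}

\begin{ex}
The equations $f_1,f_2,f_3$ of $R_0$ in Example~\ref{ExLengthTwo} have the two syzygies $(x_1,x_2,x_3)$ and $(x_2,x_3,x_4)$.
So Lemma~\ref{LemLinearPart} and the uniqueness in Theorem~\ref{mainTh}(3) fail for $e=3$.
\end{ex}

\begin{ex}
Let $\by$ and $\XX$ be as in Theorem~\ref{ThmConverse}, but with $e$ even, and suppose that $\height I=e-1$.
Proposition~\ref{PropHomology} and Lemma~\ref{LemElimination} now show that $S/(\by)$ is isomorphic to an ideal of $S/I$.
Thus $(\by)$ is an associated prime of $I$ of height $e$, and $S/I$ is not Cohen--Macaulay.
\end{ex}

\begin{ex}\label{ExBothParities}
Let $S=\Bbbk[[x,y]]$ and $P_\ev=P_\od=S^2$, and let both components of $d$ be the matrix
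\[
\begin{pmatrix}xy&-x^2\\y^2&-xy\end{pmatrix},
\]
which appears in \cite{ABI}.
Its kernel is generated by $(x,y)^\intercal$, and its image is $\nn\cdot(x,y)^\intercal$.
Hence $\HH_\ev(P)\cong\HH_\od(P)\cong\Bbbk$, although $d(P)\subseteq\nn^2P$.
So Theorem~\ref{ThmLinearEntry} fails when both homology modules are allowed to be non-zero.
\end{ex}

\end{document}
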